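\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{exa}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\dan}{\dim_{\mathrm{an}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Anisotropy of the quadratic Euler characteristic of a generic complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The anisotropic part of the quadratic Euler characteristic of a smooth projective variety of dimension $2p$ has rank at most $h^{p,p}$. This is the Witt ring form of the Petrovskii--Oleinik inequality. We prove that in characteristic zero the bound is optimal in every dimension. It is attained by generic complete intersections whose degrees are powers of two, and asymptotically by generic complete intersections of large degree in any smooth projective variety. The corresponding bound for double covers is attained in all degrees.
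\end{abstract}

\section*{Introduction}

Let $X$ be a smooth projective variety over a field $K$ of characteristic zero. Its quadratic Euler characteristic $\chi(X/K)$ is an element of the Grothendieck--Witt ring of $K$. It is hyperbolic if $\dim X$ is odd. If $\dim X=2p$, then by the motivic Gauss--Bonnet theorem of Levine and Raksit \cite{LR} it agrees, up to hyperbolic forms, with
\[
Q(X)\colon H^p(X,\Omega_X^p)\times H^p(X,\Omega_X^p)\longrightarrow H^{2p}(X,\Omega_X^{2p})\longrightarrow K.
\]
Levine, Pepin Lehalleur and Srinivas \cite{LPLS} expressed this form through the Jacobian ring when $X$ is a hypersurface. Viergever \cite{V} did so for complete intersections of hypersurfaces of equal degree. For the Fermat varieties treated in these papers, almost all of $Q(X)$ turns out to be hyperbolic: an intersection of two generalized Fermat hypersurfaces in $\PP^n$ leaves at most $n+2$ other terms, whatever the degree. How large can the non-hyperbolic part of a quadratic Euler characteristic be?

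Write $\dan$ for the rank of the anisotropic part. The Gauss--Bonnet theorem gives
\begin{equation}\label{bound}
\dan\chi(X/K)\leq h^{p,p}(X).
\end{equation}
Over $\mathbb{R}$ this bound is classical. Let $Q_0(X)$ be the restriction of $Q(X)$ to the orthogonal complement of $c_1(\OO(1))^p$. The signature of $Q(X)$ is the Euler characteristic of $X(\mathbb{R})$, so
\[
|\chi(X(\mathbb{R}))-1|\leq h^{p,p}(X)-1,
\]
with equality exactly when $Q_0(X)$ is anisotropic. This is the inequality of Petrovskii and Oleinik, in the generality given to it by Kharlamov. Petrovskii's inequality for hypersurfaces of even degree and odd dimension comes in the same way from the anti-invariant cohomology of a double cover. These inequalities are sharp for plane curves, by Petrovskii, and for surfaces in $\PP^3$, by Viro. The survey \cite[\S2.4]{DK} records sharpness in higher dimensions as an open question.

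We study the question of sharpness in the Witt ring. The Witt index can only grow under specialization, so this is a question about the \emph{generic} member of a family. Its equations have independent variables $t$ as coefficients, and it is defined over $K=k(t)$, where $k$ is an arbitrary field of characteristic zero. For double covers we obtain a complete answer.

\begin{introtheorem}[See Proposition \ref{prop twisted}]\label{thm double}
Let $Y\subset\PP^n$ be the generic complete intersection of dimension $2p$ and of any multidegree, the case $Y=\PP^{2p}$ included. Let $\widetilde Y\to Y$ be the double cover branched along the generic hypersurface of any even degree. Then $Q(\widetilde Y)$ is anisotropic on the anti-invariant part of $H^p(\widetilde Y,\Omega^p_{\widetilde Y})$.
\end{introtheorem}

For complete intersections themselves we have an exact result in infinitely many degrees, and an asymptotic result in all degrees.

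\begin{introtheorem}[See Section \ref{section exact}]\label{thm exact}
Let $X$ be the generic complete intersection of dimension $2p\geq2$ and multidegree $(d_1,\dots,d_r)$.
\begin{enumerate}
\item If every $d_i$ is a power of $2$, then $Q(X)$ is anisotropic. Thus $\dan\chi(X/K)=h^{p,p}(X)$.
\item If $X$ is a hypersurface of degree $2^a+2^b$ with $a,b\geq0$, then $Q_0(X)$ is anisotropic. This covers all degrees from $2$ to $10$ except $7$.
\end{enumerate}
\end{introtheorem}

\begin{introtheorem}[See Section \ref{section asymptotic}]\label{thm asymptotic}
Let $p,r\geq1$ and let $V\subset\PP^M_k$ be a smooth, geometrically connected projective variety of dimension $n=2p+r$. Let $X_m$ be the intersection of $V$ with $r$ generic hypersurfaces of degree $m$. Then $Q(X_m)$ has Witt index $O(m^{n-1}\log m)$, and
\[
\frac{\dan\chi(X_m/K)}{h^{p,p}(X_m)}=1-O\Bigl(\frac{\log m}{m}\Bigr).
\]
\end{introtheorem}

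So the bound \eqref{bound} cannot be improved in any dimension, and the Fermat examples are far from typical. The theorems hold for $k=\mathbb{C}$, where $K$ has no ordering. They do not produce real varieties, and we do not settle the question of sharpness over $\mathbb{R}$. We also do not know whether the restrictions on the degrees in Theorem \ref{thm exact} are needed.

We prove Theorem \ref{thm double} by reduction modulo $2$. In characteristic $2$ the anti-invariant cohomology is controlled by a finite scheme of critical points, and the Frobenius map turns the equation of an isotropic vector into linear equations. A construction with trees shows that there are enough of these equations. The other two theorems follow by repeatedly specializing $X$ to a double cover.

Characteristic $2$ was first used to prove generic anisotropy by Papadakis and Petrotou \cite{PP}, for face rings of spheres. The Frobenius identity in Lemma \ref{lem frobenius} is a version of the Parseval--Rayleigh identities of Adiprasito, Katz, Oba, Papadakis and Petrotou \cite{APP,AOPP,AKOPP}. The closest earlier work is \cite{AOPP}, which proves such an identity for homogeneous Artinian complete intersections and deduces anisotropy when the generators are generic. Our generators are derivatives of a single polynomial, so that result does not apply to them. The specialization of a hypersurface to a double cover is due to Mori \cite{Mori}, and studying a double cover through its critical points in characteristic $2$ is an idea of Koll\'ar \cite{Kollar}. In dimension zero our question is a case of the Hermite--Joubert problem studied in \cite{Reichstein,BR}; see Example \ref{exa zero}.

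\subsection*{Structure}
Section \ref{section forms} collects facts on specialization of quadratic forms. Section \ref{section frobenius} contains the Frobenius identity and the combinatorics. Theorems \ref{thm double}, \ref{thm exact} and \ref{thm asymptotic} are proved in Sections \ref{section double}, \ref{section exact} and \ref{section asymptotic}. Section \ref{section examples} gives two examples.

\subsection*{Notation}
A \emph{form} is a nondegenerate symmetric bilinear form. In any characteristic, a form $b$ is \emph{anisotropic} if $b(v,v)\neq0$ for all $v\neq0$. In characteristic zero, $i(b)$ is its Witt index, so $\dan b=\dim b-2i(b)$.

Enlarging $k$ can only increase Witt indices. We therefore assume from now on that $k$ contains $\Qbar$, so that nonzero rational factors in forms can be ignored. The letter $\kappa$ denotes a field of characteristic $2$. We write $\one=(1,\dots,1)$, and $|a|$ is the sum of the entries of a multi-index $a$.

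\section{Specialization of quadratic forms}\label{section forms}

\begin{lem}\label{lem special}
The following hold in characteristic zero.
\begin{enumerate}
\item Let $b$ be a form over a regular local ring. Its Witt index over the fraction field is at most its Witt index over the residue field.
\item Let $b,b'$ be forms over a field $K$. Over $K(\lambda)$ or $K((\lambda))$ we have $i(b\perp\langle\lambda\rangle b')=i(b)+i(b')$.
\end{enumerate}
\end{lem}
\begin{proof}
Over a discrete valuation ring, a totally isotropic subspace of the generic fibre extends to a totally isotropic direct summand. Induction along a regular system of parameters gives (1). Part (2) is Springer's theorem \cite[Chapter VI, \S1]{Lam}.
\end{proof}

In a smooth projective family in characteristic zero, Hodge cohomology is locally free and commutes with base change \cite[Th\'eor\`eme 5.5]{Deligne}. Hence part (1) applies to $Q$ and $Q_0$. In particular, for a form $\varphi$ over $k$, the index $i(\varphi\perp Q_0(X))$ for the generic member of a family is at most its value for any smooth member over any extension of $k$. The same holds for $Q$.

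\begin{lem}\label{lem lift}
Let $\Lambda=\mathbb{Z}[t]_{(2)}$ and let $b$ be a form on a finite free $\Lambda$-module. If $b$ is anisotropic over $\kappa(t)$ for every $\kappa$, then it is anisotropic over $k(t)$.
\end{lem}
\begin{proof}
Extend the $2$-adic valuation to $k$, with residue field $\kappa$. Its Gauss extension to $k(t)$ has residue field $\kappa(t)$, and its valuation ring contains $\Lambda$. An isotropic vector can be scaled so that its coordinates are integral and one of them is a unit. It then reduces to an isotropic vector over $\kappa(t)$.
\end{proof}

\section{Residue forms in characteristic two}\label{section frobenius}

\begin{nota}\label{nota residue}
Let $K$ be a field, let $g_1,\dots,g_N\in K[z_1,\dots,z_N]$, and suppose that $A=K[z]/(g_1,\dots,g_N)$ is finite dimensional. We use the residue functional $\eta\colon A\to K$ in two cases.
\begin{itemize}
\item \emph{\'Etale case.} The Jacobian $J=\det(\partial g_i/\partial z_j)$ is a unit in $A$, and $\eta(u)=\Tr_{A/K}(u/J)$.
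\item \emph{Graded case.} The $g_i$ are homogeneous of positive degrees for positive weights on the $z_j$. Write $g_i=\sum_ja_{ij}z_j$. The Scheja--Storch element $E=\det(a_{ij})\in A$ is independent of the $a_{ij}$ and spans the top degree of $A$, see \cite{SS}. We put $\eta(E)=1$, and $\eta=0$ in lower degrees.
\end{itemize}
In both cases $(u,v)\mapsto\eta(uv)$ is a form on $A$. In the graded case, its restriction to half of the top degree is the \emph{middle form}.
\end{nota}

\begin{nota}\label{nota admissible}
Let $\mathcal{A}\subset\mathbb{N}^N$ be finite, put $\Phi=\sum_{a\in\mathcal{A}}t_az^a$, and let $K=\kappa(t)$. Suppose that for each $j$ either
\[
g_j=\partial\Phi/\partial z_j,\qquad\text{or}\qquad g_j=z_j\,\partial\Phi/\partial z_j+\gamma_j\quad\text{with }\gamma_j\in\mathbb{F}_2 .
\]
Put $\beta_j=1$ in the first case and $\beta_j=0$ in the second. We call a vector \emph{admissible} if it is the sum of $N$ elements of $\mathcal{A}$ which are linearly independent modulo $2$.
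\end{nota}

\begin{prop}\label{prop linear}
In the situation of Notation \ref{nota admissible}, suppose that $A$ falls under one of the cases of Notation \ref{nota residue}. If $\eta(u^2)=0$, then $\eta(uz^\mu)=0$ for every $\mu\in\mathbb{N}^N$ such that $2\mu+\one+\beta$ is admissible.
\end{prop}

\subsection{Proof of Proposition \ref{prop linear}}

The following identity should be compared with \cite[Theorem 1.1]{AOPP}.

\begin{lem}\label{lem frobenius}
In Notation \ref{nota residue}, let $K$ have characteristic $2$, and let $c_\mu$ be the coefficient of $z^{2\mu+\one}$ in $g_1\cdots g_N$. Then
\[
\eta(u^2)=\sum_\mu c_\mu\,\eta(uz^\mu)^2\qquad\text{for all }u\in A.
\]
\end{lem}
\begin{proof}
In the \'etale case, apply $\partial^N/\partial z_1\cdots\partial z_N$ to $g_1\cdots g_N$. The result is $\sum c_\mu z^{2\mu}$. By the Leibniz rule it is also congruent, modulo the $g_i$, to the permanent of the Jacobian matrix, which is $J$. Therefore
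\[
\eta(u^2)=\Tr(u^2J/J^2)=\sum_\mu c_\mu\Tr\bigl((uz^\mu/J)^2\bigr)=\sum_\mu c_\mu\,\eta(uz^\mu)^2.
\]

In the graded case, define a $K$-linear functional $\eta'$ on $K[z]$ by $\eta'(z^{2\mu+\one})=\eta(z^\mu)^2$, and by $\eta'=0$ on all other monomials. Then $\eta'(h^2z^{\one})=\eta(h)^2$ for every polynomial $h$, and $\eta'$ vanishes on $(g_1^2,\dots,g_N^2)$. The two expressions
\[
g_i^2=\sum_j(a_{ij}^2z_j)z_j=\sum_j(g_ia_{ij})z_j
\]
show that $E^2z^{\one}$ and $Eg_1\cdots g_N$ both represent the Scheja--Storch element of $(g_1^2,\dots,g_N^2)$. So $h\mapsto\eta'(hg_1\cdots g_N)$ takes the value $1$ on $E$. This functional factors through $A$ and vanishes outside the top degree, hence it is $\eta$. Now take $h=u^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop linear}]
For $\sigma\subset\mathcal{A}$ put $t_\sigma=\prod_{a\in\sigma}t_a$. Each $c_\mu$ lies in $\mathbb{F}_2[t]$ and has degree at most $N$. Write $c_\mu=\sum_\sigma t_\sigma c_{\mu,\sigma}^2$ with $c_{\mu,\sigma}\in\mathbb{F}_2[t]$. By Lemma \ref{lem frobenius},
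\[
0=\eta(u^2)=\sum_\sigma t_\sigma\Bigl(\sum_\mu c_{\mu,\sigma}\,\eta(uz^\mu)\Bigr)^2.
\]
The $t_\sigma$ are linearly independent over $K^2$, so every inner sum is zero.

Let $\sigma$ consist of $N$ vectors which are independent modulo $2$ and have sum $2\mu+\one+\beta$. For reasons of degree, $c_{\mu',\sigma}$ is the coefficient of the monomial $t_\sigma$ in $c_{\mu'}$. The part of degree $N$ in $t$ of $z^\beta g_1\cdots g_N$ is $\prod_j\sum_a a_jt_az^a$. The coefficient of $t_\sigma$ in this product is $\det(\sigma)z^{2\mu+\one+\beta}$, and $\det(\sigma)=1$ in $\mathbb{F}_2$. So the inner sum belonging to $\sigma$ is $\eta(uz^\mu)$.
\end{proof}

\subsection{Monomials from graphs}

We obtain admissible vectors from graphs, in which loops and multiple edges are allowed. Recall that any $N\geq2$ positive integers with sum $2N-2$ are the valences of a tree.

\begin{lem}\label{lem graph}
Let $\Gamma$ be a finite graph whose edges are labelled by variables $x_j$, $j\in I$. For each vertex $v$, let $\delta_v$ be an integer which is at least the valence of $v$ and has the same parity. Let $\mu\in\mathbb{N}^I$ satisfy $\sum\delta_v=2|\mu|+2|I|$. Then there are monomials $M_v$ of degree $\delta_v$ such that $\prod_vM_v=x^{2\mu+2\cdot\one}$, and such that $\prod_{v\in S}M_v$ is a square only if $S$ is a union of components of $\Gamma$.
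\end{lem}
\begin{proof}
Give $v$ one factor $x_j$ for each end of the edge $j$ at $v$. Then distribute the $|\mu|$ factors $x_j^2$ of $x^{2\mu}$ among the vertices so as to reach the degrees $\delta_v$. The exponent of $x_j$ in $\prod_{v\in S}M_v$ is odd exactly when the edge $j$ joins $S$ to its complement.
\end{proof}

\section{Double covers}\label{section double}

\begin{nota}
Let $n=2p+r$ with $r\geq0$. Let $F_1,\dots,F_r,G$ be generic homogeneous polynomials in $x_0,\dots,x_n$ of positive degrees $d_1,\dots,d_r,2e$. Put $Y=V(F_1,\dots,F_r)$ and $D=Y\cap V(G)$. These schemes are smooth over $\Lambda$. Put
\[
\EE^j=\Omega_Y^j(\log D)(-e).
\]
The wedge product followed by multiplication by $G$ is a perfect pairing $\EE^j\otimes\EE^{2p-j}\to\omega_Y$. Let $B$ be the induced form on $H^p(Y,\EE^p)$.
\end{nota}

Over a field of characteristic zero, let $\pi\colon\widetilde Y_\lambda\to Y$ be the double cover $u^2=\lambda G$, where $\lambda$ is a nonzero scalar. By \cite[Lemma 3.16]{EV}, the decomposition of $\pi_*\Omega^p$ into invariant and anti-invariant parts is $\Omega_Y^p\oplus u\,\EE^p$. The trace on $\widetilde Y_\lambda$ of a class pulled back from $Y$ is twice its trace on $Y$. Hence
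\begin{equation}\label{cover}
Q(\widetilde Y_\lambda)=\langle2\rangle Q(Y)\perp\langle2\lambda\rangle B,
\end{equation}
and Theorem \ref{thm double} is a consequence of the following statement.

\begin{prop}\label{prop twisted}
The form $B$ is anisotropic over $\kappa(t)$ and over $k(t)$.
\end{prop}

A linear $F_i$ can be used to eliminate a variable. The other polynomials remain generic, over a larger field of constants. We may thus assume that all $d_i\geq2$.

\subsection{Reduction to characteristic two}

\begin{lem}\label{lem vanishing}
Over $\kappa(t)$ we have $H^q(Y,\EE^j)=0$ for $q+j\neq2p$.
\end{lem}
\begin{proof}
For a generic complete intersection $W$ we have $H^q(W,\Omega_W^j(-l))=0$ whenever $l>0$ and $q+j<\dim W$. For projective space this is Bott's theorem. If it holds for $W'$, and $W\subset W'$ is cut out by an equation of degree $d$, then it follows for $W$ by induction on $j$ from the exact sequences
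\begin{gather*}
0\to\Omega_{W'}^j(-d)\to\Omega_{W'}^j\to\Omega_{W'}^j|_W\to0,\\
0\to\Omega_W^{j-1}(-d)\to\Omega_{W'}^j|_W\to\Omega_W^j\to0.
\end{gather*}
Apply this to $Y$ and $D$. The residue sequence $0\to\Omega_Y^j(-e)\to\EE^j\to\Omega_D^{j-1}(-e)\to0$ gives the claim for $q+j<2p$, and Serre duality gives the rest.
\end{proof}

It follows that over $\Lambda$ the module $H^p(Y,\EE^p)$ is free and commutes with base change. By Lemma \ref{lem lift} it suffices to work over $K=\kappa(t)$, as we do in the rest of this section.

\subsection{The critical scheme}

Since $G$ has even degree, $dG$ is a section of $\Omega_{\PP^n}(2e)$. So $\alpha=dG/G$ is a global section of $\Omega_Y(\log D)$. Let $Z$ be its zero scheme. To describe $Z$, set $x_0=1$ and consider the Cayley polynomial
\[
\Phi=y_0G+y_1F_1+\dots+y_rF_r
\]
in the $N=n+r+1$ variables $x_1,\dots,x_n,y_0,\dots,y_r$. Put
\[
A=K[x,y]\Big/\Bigl(\frac{\partial\Phi}{\partial x_1},\dots,\frac{\partial\Phi}{\partial x_n},\ y_0G+1,\ F_1,\dots,F_r\Bigr).
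\]
These generators have the shape required in Notation \ref{nota admissible}. The entry of $\beta$ belonging to $y_0$ is $0$, and all other entries are $1$.

\begin{lem}\label{lem critical}
The algebra $A$ is \'etale over $K$, and $Z=\Spec A$.
\end{lem}
\begin{proof}
The residue of $\alpha$ along $D$ is $1$, so $Z\cap D=\emptyset$. On $Y\setminus D$, the section $\alpha$ vanishes where $dG/G$ is a linear combination of the $dF_i$, and the coefficients are then unique. Thus $\Spec A=Z\cap\{x_0\neq0\}$.

Now regard the $t$ as coordinates on an affine space $\mathbb{A}^T_\kappa$. The equations of $A$ define a scheme $\mathcal{Z}\subset\mathbb{A}^T\times\mathbb{A}^N$. On it $y_0$ is invertible, and the equations can be solved for the constant coefficients of $G,F_1,\dots,F_r$ and the linear coefficients of $G$. So $\mathcal{Z}$ is a bundle of affine spaces over $\{y_0\neq0\}$, and it is integral of dimension $T$. The Jacobian $J$ is nonzero at the point
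\[
F_i=x_{2p+i},\qquad G=1+x_1x_2+\dots+x_{2p-1}x_{2p},\qquad x=0,\qquad y=(1,0,\dots,0).
\]
A proper closed subset of $\mathcal{Z}$ does not dominate $\mathbb{A}^T$, so $J$ is a unit in $A$. The same dimension count in the other charts of $\PP^n$ shows that $Z$ avoids $x_0=0$.
\end{proof}

\begin{constr}\label{constr koszul}
The complex $(\EE^\bullet,\alpha\wedge)$ is the Koszul complex of $\alpha$, tensored with a line bundle. It resolves $\EE^{2p}|_Z$, placed in degree $2p$. On the chart $x_0=1$, let $\theta$ be the generator of $\omega_Y$ with $\theta\wedge dF_1\wedge\dots\wedge dF_r=dx_1\wedge\dots\wedge dx_n$. Using the generator $\theta/G$ of $\EE^{2p}$, we identify
\[
\mathbb{H}^{2p}(Y,\EE^\bullet)=A.
\]
The pairings $\EE^j\otimes\EE^{2p-j}\to\omega_Y$ give a form on this space. By the residue theorem for Koszul complexes, which holds in any characteristic (see \cite[\S2]{BW}), this form is the sum of the local residue pairings at the zeros of $\alpha$. These zeros are simple, so the form is
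\[
(u,v)\longmapsto\Tr_{A/K}\frac{G\cdot(u\theta/G)(v\theta/G)}{\det\nabla\alpha},
\]
where $\nabla\alpha\colon T_Y|_Z\to\Omega_Y|_Z$ is the derivative of $\alpha$.

Put $h_j=G^{-1}\partial G/\partial x_j+\sum_{i\geq1}y_i\,\partial F_i/\partial x_j$. Then $\nabla\alpha$ is the restriction of the matrix $(\partial h_j/\partial x_l)$ to $T_Y$. So $\det\nabla\alpha/\theta^2$ is the determinant of this matrix bordered by the gradients of the $F_i$. Eliminating $y_0$ from the equations of $A$ shows that the bordered determinant is $J/G$. Our form is therefore $(u,v)\mapsto\eta(uv)$.

Let $\EE^{\geq p}$ be the subcomplex in degrees at least $p$. There are natural maps
\[
H^p(Y,\EE^p)\longleftarrow\mathbb{H}^{2p}(Y,\EE^{\geq p})\longrightarrow A.
\]
The left one is surjective by Lemma \ref{lem vanishing}. On $\EE^{\geq p}\otimes\EE^{\geq p}$ the pairing only involves $\EE^p\otimes\EE^p$, so $B$ and $\eta(uv)$ have the same pullback to the middle term. We write $P\subset A$ for the image of the right map.
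\end{constr}

\begin{lem}\label{lem span}
The space $P$ lies in the span of the monomials $x^\mu y^a$ with
\begin{equation}\label{range}
|a|=p,\qquad|\mu|\leq(2a_0+1)e+\sum_{i=1}^r(a_i+1)d_i-n-1.
\end{equation}
\end{lem}
\begin{proof}
Let $\mathcal{T}=T_Y(-\log D)$. Multiplication by $G$ identifies $\EE^{2p}$ with $\omega_Y(e)$. Then $\EE^{2p-i}=\wedge^i\mathcal{T}\otimes\omega_Y(e)$, and the differential is contraction with $\alpha$. Put
\[
\mathcal{U}=T_{\PP^n}|_Y\oplus\OO_Y,\qquad\mathcal{W}=\OO_Y(2e)\oplus\OO_Y(d_1)\oplus\dots\oplus\OO_Y(d_r),
\]
and define $\rho\colon\mathcal{U}\to\OO_Y\oplus\mathcal{W}=\Sym^{\leq1}\mathcal{W}$ by
\[
\rho(v,c)=\bigl(c;\ v(G)+cG,\ v(F_1),\dots,v(F_r)\bigr).
\]
The Koszul complex of $\rho$ over $\Sym\mathcal{W}$, tensored with $\omega_Y(e)$, has the subcomplex
\[
C^{-i}=\wedge^i\mathcal{U}\otimes\Sym^{\leq p-i}\mathcal{W}\otimes\omega_Y(e),\qquad0\leq i\leq p.
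\]
For $v\in\mathcal{T}$ we have $\rho(v,\alpha(v))=(\alpha(v);0)$. So $v\mapsto(v,\alpha(v))$ induces a map of complexes $\EE^{\geq p}[2p]\to C^\bullet$. The coordinates $y_0,\dots,y_r$ define an algebra map $\Sym\mathcal{W}\to\OO_Z$, which kills the image of $\rho$ by the equations of $A$. We obtain a map of complexes $C^\bullet\to\omega_Y(e)|_Z$ extending the natural one on $\EE^{\geq p}[2p]$. Hence $P$ lies in the image of $\mathbb{H}^0(Y,C^\bullet)$.

Each $C^{-i}$ is a sum of sheaves $\Omega_{\PP^n}^j(l+d_1+\dots+d_r)|_Y$ with $l>0$. The Koszul resolution of $\OO_Y$ resolves such a sheaf by sums of positive twists of $\Omega_{\PP^n}^j$, which have no higher cohomology by Bott's theorem. So the $C^{-i}$ have no higher cohomology, and their sections lift to $\PP^n$. In particular $\mathbb{H}^0(Y,C^\bullet)$ is a quotient of $H^0(Y,C^0)$.

Since $\omega_Y=\OO_Y(\sum d_i-n-1)$, the image of $H^0(Y,C^0)$ in $A$ is spanned by the $x^\mu y^a$ with $|a|\leq p$ which satisfy the inequality in \eqref{range}. Multiplying by a power of $y_0G=1$, we reach $|a|=p$.
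\end{proof}

\subsection{Proof of Proposition \ref{prop twisted}}

\begin{lem}\label{lem admissible}
If $(\mu,a)$ satisfies \eqref{range}, then $2(\mu,a)+\one+\beta$ is admissible for $\Phi$.
\end{lem}
\begin{proof}
Take disjoint sets of vertices $S_0,\dots,S_r$, with $|S_0|=2a_0+1$ and $|S_i|=2a_i+2$ for $i\geq1$. There are $2p+2r+1=N$ vertices in all. Put $\delta_v=2e$ on $S_0$ and $\delta_v=d_i$ on $S_i$. We construct a graph with $n+1$ edges on these vertices.

If all $d_i$ are even, leave one vertex of each of $S_1,\dots,S_r$ isolated, and arrange the other $n+1$ vertices in a cycle.

Otherwise, number the equations so that $d_1,\dots,d_s$ are the odd degrees. They are at least $3$. Leave one vertex of each of $S_{s+1},\dots,S_r$ isolated. For $1\leq i<s$, join a vertex of $S_i$ to a vertex of $S_{i+1}$, with these $s-1$ edges disjoint. Among the remaining vertices, an even number $2c\geq2$ have odd $\delta_v$. Give $c+1$ of these valence $1$ and the other $c-1$ valence $3$, and give valence $2$ to the remaining vertices with even $\delta_v$. These are the valences of a tree. We obtain a forest with $r$ components, hence with $N-r=n+1$ edges.

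Label the edges by $x_0,\dots,x_n$. Let $\mu_0\geq0$ be the difference of the two sides of the inequality in \eqref{range}. Then $\sum\delta_v=2(\mu_0+|\mu|)+2(n+1)$, so Lemma \ref{lem graph} gives monomials $M_v$. After setting $x_0=1$, each $y_iM_v$ with $v\in S_i$ is a monomial of $\Phi$. Their exponents add up to $2(\mu,a)+\one+\beta$.

Suppose that the exponents belonging to a set $S$ of vertices add up to zero modulo $2$. Then every $|S\cap S_i|$ is even, so $\prod_{v\in S}M_v$ has even degree. Its exponent of $x_0$ is then even as well, and $S$ is a union of components. The cycle, or the last tree, contains all of $S_0$, which has odd size. So this component is not in $S$. The isolated vertices are now excluded by the parity of $|S\cap S_i|$. The same parity excludes the $s-1$ separate edges one after another. Thus $S$ is empty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop twisted}]
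Suppose that $B(\xi,\xi)=0$. Lift $\xi$ to $\mathbb{H}^{2p}(Y,\EE^{\geq p})$ and let $u\in P$ be the image of the lift. By Construction \ref{constr koszul} we have $\eta(u^2)=0$. By Proposition \ref{prop linear} and Lemma \ref{lem admissible}, $u$ is orthogonal to all monomials satisfying \eqref{range}. By Lemma \ref{lem span}, it is orthogonal to $P$. Hence $B(\xi,\xi')=0$ for all $\xi'$, and Serre duality gives $\xi=0$.
\end{proof}

\section{Anisotropy for complete intersections}\label{section exact}

Write $Q_0(d_1,\dots,d_r)$ for the form $Q_0$ of the generic complete intersection of dimension $2p$ and of this multidegree. We prove two statements.

\begin{prop}\label{prop halving}
For every form $\varphi$ over $k$,
\[
i\bigl(\varphi\perp Q_0(2e,d_2,\dots,d_r)\bigr)\leq i\bigl(\varphi\perp Q_0(e,d_2,\dots,d_r)\bigr).
\]
\end{prop}

\begin{prop}\label{prop odd}
If $q\geq2$ is a power of $2$, then $Q_0(q+1)$ is anisotropic.
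\end{prop}

\begin{proof}[Proof of Theorem \ref{thm exact}]
We have $Q=\langle1\rangle\perp Q_0$ and $Q_0(1,\dots,1)=0$. So (1) follows from Proposition \ref{prop halving} with $\varphi=\langle1\rangle$. In (2), the odd part of the degree is either $1$ or of the form $q+1$. Apply Proposition \ref{prop halving} with $\varphi=0$, and then Proposition \ref{prop odd}.
\end{proof}

\subsection{Proof of Proposition \ref{prop halving}}

Take $F_1,\dots,F_r,G$ as in Section \ref{section double}, with $d_1=e$, and let $\lambda$ be a new variable. Over $k(t,\lambda)[\varepsilon]_{(\varepsilon)}$, consider the subscheme
\[
u^2=\lambda G,\qquad F_1=\varepsilon u,\qquad F_2=\dots=F_r=0
\]
of the total space of $\OO_{\PP^n}(e)$. It is projective, and smooth with special fibre $\widetilde Y_\lambda$. Its generic fibre is $V(F_1^2-\varepsilon^2\lambda G,F_2,\dots,F_r)$, which has multidegree $(2e,d_2,\dots,d_r)$. By Lemma \ref{lem special} and \eqref{cover},
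\[
i\bigl(\varphi\perp Q_0(2e,d_2,\dots,d_r)\bigr)\leq i\bigl(\varphi\perp Q_0(Y)\perp\langle\lambda\rangle B\bigr)=i\bigl(\varphi\perp Q_0(Y)\bigr)+i(B).
\]
Finally $i(B)=0$ by Proposition \ref{prop twisted}. \qed

\subsection{Proof of Proposition \ref{prop odd}}

\begin{nota}
Put $d=q+1$, let $N\geq2$ be even, and let $w$ divide $q$. Give $x_1,\dots,x_{N-1}$ weight $1$ and $y$ weight $w$. Let $R$ be the generic polynomial of weighted degree $d$. Write $R_y$ for its derivative in $y$, and $R_x$ for the list of its derivatives in the $x_j$. The example $x_1y^{q/w}+\sum x_j^d$ shows that the Jacobian ring $k(t)[x,y]/(R_x,R_y)$ is finite dimensional. Let $b_{N,w}$ be its middle form.
\end{nota}

For $N=2p+2$, the form $Q_0(d)$ is isometric to $-d\cdot b_{N,1}$, by \cite[\S3]{LPLS}; see also \cite[\S1.2]{V}. So we have to show that $b_{N,1}$ is anisotropic.

In a family of graded Artinian complete intersections over a local domain the Hilbert function is constant. The graded pieces are then free and the middle form commutes with base change. Thus the results of Section \ref{section forms} apply to middle forms.

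\begin{lem}\label{lem odd}
If $w\geq2$, then $A=k(t)[x,y]/(R_x,yR_y)$ is finite dimensional and its middle form is anisotropic.
\end{lem}
\begin{proof}
By semicontinuity and Lemma \ref{lem lift}, we may replace $k$ by $\kappa$.

At a point with $x_1\neq0$, the $N$ monomials $x_1^{d-1}x_j$ and $x_1^{d-w}y$ have independent gradients, because $d$ is odd. So $R_x=R_y=0$ imposes $N$ independent conditions on $R$ at each point with $x\neq0$. Solutions occur in one dimensional $\mathbb{G}_m$-orbits, so the generic $R$ has none. The same argument for $R(x,0)$ excludes solutions of $R_x=0$ with $y=0$ and $x\neq0$. At $x=0$, the derivative of $R$ in $x_1$ is a nonzero multiple of $y^{q/w}$. Hence $A$ is finite dimensional.

The top degree of $A$ is $(N-1)(d-2)+d-w$. So a monomial $x^\mu y^a$ of middle degree satisfies
\begin{equation}\label{middle}
2|\mu|+2(N-1)+w(2a+1)=Nd.
\end{equation}
We apply Proposition \ref{prop linear} with $\Phi=R$ and $\beta=(1,\dots,1,0)$. As the middle form is nondegenerate, it suffices to show that every such $(2\mu+2\cdot\one,2a+1)$ is admissible.

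By \eqref{middle} we have $w(2a+1)\leq Nq$. So we can write $2a+1=a_1+\dots+a_N$ with $0\leq a_v\leq q/w$. The numbers $\delta_v=d-wa_v$ are odd and positive, with sum $2|\mu|+2(N-1)$. Since $N$ is even, there are odd positive integers $c_v\leq\delta_v$ with sum $2N-2$. Apply Lemma \ref{lem graph} to a tree with valences $c_v$. The monomials $M_vy^{a_v}$ occur in $R$ and have the required product. A tree is connected, so the only nonempty subproduct which could be a square is the full product. This is not a square, since its exponent of $y$ is odd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop odd}]
Let $w<q$. Let $R'(x,y')$ be generic of degree $d$, where $y'$ has weight $2w$, and specialize $R$ to $R'(x,\lambda y^2)$ with $\lambda$ a new variable. Put $y'=\lambda y^2$. The Jacobian ideal becomes $(R'_x,2\lambda yR'_{y'})$. Splitting the Jacobian ring into its even and odd parts in $y$, we obtain $A'\oplus yJ'$, where
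\[
A'=k(t,\lambda)[x,y']/(R'_x,y'R'_{y'}),\qquad J'=k(t,\lambda)[x,y']/(R'_x,R'_{y'}).
\]
If $E'$ is a determinant representing the Scheja--Storch element of $J'$, then that of $A'$ is $y'E'$, and that of the whole ring is $2\lambda y'E'$. The two summands are thus orthogonal, and the middle form is
\[
\langle2\lambda\rangle b'\perp\langle2\rangle b_{N,2w},
\]
where $b'$ is the middle form of $A'$. Both $b'$ and $b_{N,2w}$ are defined over $k(t)$, and $b'$ is anisotropic by Lemma \ref{lem odd}. Lemma \ref{lem special} gives $i(b_{N,w})\leq i(b_{N,2w})$.

Now let $w=q$. If $N\geq4$, specialize $R$ to $x_1y+f(x_2,\dots,x_{N-1})$ with $f$ generic of degree $d$. This gives $i(b_{N,q})\leq i(b_{N-2,1})$. By induction, $i(b_{N,1})\leq i(b_{2,q})$. The form $b_{2,q}$ has rank one, so this index is zero.
\end{proof}

\section{Complete intersections of large degree}\label{section asymptotic}

Fix $p,r\geq1$ and put $n=2p+r$. Let $\iota(d_1,\dots,d_r)$ be the supremum of $i(\varphi\perp Q_0(d_1,\dots,d_r))$ over all fields $k\supset\Qbar$ and all anisotropic forms $\varphi$ over $k$. We deduce Theorem \ref{thm asymptotic} from the following estimate.

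\begin{prop}\label{prop iota}
We have $\iota(d_1,\dots,d_r)=O(m^{n-1}\log m)$, uniformly for $d_1,\dots,d_r\leq m$.
\end{prop}

\subsection{Degenerations and pencils}

Let $X\subset\PP^M$ be smooth and projective of dimension $2p$ over a field $K\supset\Qbar$, and let $\ell_0,\ell_1$ be general linear forms. Then $X\cap V(\ell_0)$ and $X'=X\cap V(\ell_0,\ell_1)$ are smooth. The critical points of $f=\ell_1/\ell_0$ on $X\setminus V(\ell_0)$ form a finite \'etale scheme $Z$, and they avoid any nowhere dense closed subset fixed in advance. Apply Levine's quadratic Riemann--Hurwitz formula \cite[Corollary 10.6]{Levine} to the blow-up of $X$ along $X'$. Together with the blow-up formula \cite[Proposition 1.4]{Levine}, it gives
\begin{equation}\label{pencil}
Q(X)=Q(X')+\Tr_{Z/K}\langle\det\operatorname{Hess}f\rangle
\end{equation}
in the Witt ring of $K$. We put $c(X)=\deg Z$ and $b(X)=h^{p-1,p-1}(X')$.

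\begin{lem}\label{lem degeneration}
Let $\mathcal{X}\subset\PP^M_{K[[\varepsilon]]}$ be a closed subscheme whose generic fibre $X$ is smooth of dimension $2p$. Let $X_1,\dots,X_s\subset\PP^M_K$ be smooth and projective of dimension $2p$. Suppose that there are pairwise disjoint dense open subschemes $U_i\subset X_i$ which are open in the special fibre, and along which $\mathcal{X}$ is smooth over $K[[\varepsilon]]$. Then over $K((\varepsilon))$,
\[
\dan\Bigl(Q(X)-\sum_iQ(X_i)\Bigr)\leq c(X)-\sum_ic(X_i)+b(X)+\sum_ib(X_i).
\]
\end{lem}
\begin{proof}
As $K$ is infinite, we can choose $\ell_0,\ell_1$ over $K$ which are general for $X$ and for all $X_i$, and such that the critical scheme $Z_i$ of $X_i$ lies in $U_i$. The relative critical scheme of $f$ is \'etale over $K[[\varepsilon]]$ along $Z_i$. By Hensel's lemma, the schemes $Z_i\otimes K((\varepsilon))$ are disjoint open and closed parts of $Z$. On each of them the Hessian determinant is a unit which reduces to that of $X_i$, so the two agree up to a square. These parts cancel when we subtract the formulas \eqref{pencil}. The remaining terms have the stated total rank.
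\end{proof}

We need some standard estimates. Let $V$ be as in Theorem \ref{thm asymptotic}, and let $X$ be a smooth intersection of $V$ with hypersurfaces of degrees $d_1,\dots,d_r\leq m$. The number $c(X)$ is a linear combination of the topological Euler characteristics of $X$, $X\cap V(\ell_0)$ and $X'$. By adjunction and Riemann--Roch, $c(X)$ and $\chi(X,\Omega_X^p)$ are polynomials of degree at most $n$ in the $d_i$. Their parts of degree $n$ are $\deg V$ times polynomials depending only on $p$ and $r$. By the Lefschetz hyperplane theorem,
\[
h^{p,p}(X)=(-1)^p\chi(X,\Omega_X^p)+O(1),\qquad b(X)=O(m^{n-2}).
\]

When all $d_i=m$, the coefficient of $m^n$ in $h^{p,p}(X)$ is positive. It suffices to check this for $V=\PP^n$. Hirzebruch's generating function for the Hodge numbers of complete intersections \cite[\S2]{SGA} gives $\dim Q_0(m,\dots,m)\geq(m-1)^{r-1}\dim Q_0(m)$. Moreover $\dim Q_0(m)$ is the largest coefficient of $(1+T+\dots+T^{m-2})^{2p+2}$, which has order $m^{2p+1}$.

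\subsection{Proof of Proposition \ref{prop iota} and Theorem \ref{thm asymptotic}}

\begin{proof}[Proof of Proposition \ref{prop iota}]
Let $F_1,\dots,F_r,G$ be generic of degrees $d_1,\dots,d_r,d_1+1$, all at most $m$. Apply Lemma \ref{lem degeneration} to
\[
\mathcal{X}=V(x_0F_1+\varepsilon G,F_2,\dots,F_r),\qquad X_1=V(F_1,\dots,F_r),
\]
with $U_1=\{x_0\neq0\}$. By the estimates above, $Q(X)-Q(X_1)$ has anisotropic dimension $O(m^{n-1})$, and the two ranks differ by $O(m^{n-1})$. Using Lemma \ref{lem special}, we find
\[
\iota(d_1+1,d_2,\dots,d_r)\leq\iota(d_1,\dots,d_r)+O(m^{n-1}).
\]
Proposition \ref{prop halving} gives $\iota(2e,d_2,\dots,d_r)\leq\iota(e,d_2,\dots,d_r)$. By halving even degrees and subtracting one from odd degrees, we reach $(1,\dots,1)$ in at most $2r\log_2m$ steps. There $\iota$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm asymptotic}]
We may assume that $k$ is algebraically closed. Put $s=\deg V$ and let $m\geq s$. Choose affine coordinates $(x,z)\in\mathbb{A}^n\times\mathbb{A}^{M-n}$ on $\PP^M$ such that $V$ meets $\{x=0\}$ transversally in $s$ points $(0,P_i)$. The family
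\[
\mathcal{V}=\{(x,z):(\varepsilon x,z)\in V\}
\]
is smooth along its special fibre $\mathbb{A}^n\times\{P_1,\dots,P_s\}$. Its generic fibre is the affine part of $V$, in other linear coordinates.

Choose polynomials $L_i(z)$ of degree at most $s-1$ with $L_i(P_i)=1$ and $L_i(P_{i'})=0$ for $i'\neq i$. For $1\leq i\leq s$ and $1\leq j\leq r$, let $F_{ij}(x)$ be independent generic polynomials of degree $m-s+1$, and let $K$ be the field generated over $k$ by their coefficients. Let $\mathcal{X}$ be the closure in $\PP^M_{K[[\varepsilon]]}$ of the subscheme of $\mathcal{V}$ given by
\[
\sum_iL_i(z)F_{ij}(x)+\varepsilon H_j(x,z)=0,\qquad1\leq j\leq r.
\]
Here the $H_j$ are general polynomials of degree $m$ over $K$. The generic fibre $X$ is then a smooth intersection of $V$ with $r$ hypersurfaces of degree $m$.

Let $X_i$ be the closure of $V(F_{i1},\dots,F_{ir})\times\{P_i\}$. It is a generic complete intersection in a linear space $\PP^n$. Lemma \ref{lem degeneration} applies, with $U_i$ the affine part of $X_i$. The terms of order $m^n$ cancel in $c(X)-\sum c(X_i)$ and in $h^{p,p}(X)-\sum h^{p,p}(X_i)$. By Lemma \ref{lem special}, the Witt index in the theorem is therefore at most
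\[
i(Q(X))\leq i\bigl(Q(X_1)\perp\dots\perp Q(X_s)\bigr)+O(m^{n-1}).
\]
We add the forms $Q(X_i)=\langle1\rangle\perp Q_0(X_i)$ one at a time. The coefficients of $X_i$ are independent over the field generated by those of $X_1,\dots,X_{i-1}$. So each step raises the Witt index by at most $1+\iota(m-s+1,\dots,m-s+1)$. Proposition \ref{prop iota} now gives the first assertion. The second follows because $h^{p,p}$ has order $m^n$.
\end{proof}

\section{Examples}\label{section examples}

\begin{exa}
A smooth intersection $X$ of two quartics in $\PP^4$ has $c_1^2=144$ and $c_2=288$. Hence $h^{2,0}=35$ and $h^{1,1}=216$. If the quartics are generalized Fermat hypersurfaces, then $\dan\chi(X/K)\leq6$ by \cite[Theorem 2]{V}. If they are generic, then $\dan\chi(X/K)=216$ by Theorem \ref{thm exact}. In the generic case, $\chi(X/K)$ is the sum of $36$ hyperbolic planes and an anisotropic form.
\end{exa}

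\begin{exa}\label{exa zero}
The generic hypersurface of degree $d$ in $\PP^1$ is the spectrum of a field extension $L/K$ with Galois group $S_d$. The form $Q_0$ is $\Tr(u^2)$ on the elements of trace zero. Its isotropy is the Hermite--Joubert problem for the exponent two, where the binary expansion of $d$ is known to matter \cite{Reichstein,BR}.

We recall why. If $d>2$ is not a sum of two powers of $2$, then a Sylow $2$-subgroup of $S_d$ has at least three orbits. Over an extension of $K$ of odd degree, $L$ therefore has at least three factors. The span of their idempotents contains a plane of trace zero on which the form is defined over $\Qbar$, hence isotropic. By Springer's theorem on extensions of odd degree \cite[Chapter VII, \S2]{Lam}, $Q_0$ is isotropic over $K$. So the condition on the degree in Theorem \ref{thm exact}(2) cannot be weakened in dimension zero. We know of no such obstruction in positive dimension.
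\end{exa}

\begin{thebibliography}{99}

\bibitem{AKOPP} K.~A. Adiprasito, E.~Katz, R.~Oba, S.~A. Papadakis and V.~Petrotou, \emph{Frobenius identities for the volume map on Cohen--Macaulay rings}, arXiv:2605.02479.

\bibitem{AOPP} K.~A. Adiprasito, R.~Oba, S.~A. Papadakis and V.~Petrotou, \emph{Parseval--Rayleigh identities for homogeneous complete intersections}, arXiv:2511.05288.

\bibitem{APP} K.~A. Adiprasito, S.~A. Papadakis and V.~Petrotou, \emph{Lattice polytopes and semigroup algebras: generic Lefschetz properties and Parseval--Rayleigh identities}, arXiv:2509.14152.

\bibitem{BW} T.~Bachmann and K.~Wickelgren, \emph{$\mathbb{A}^1$-Euler classes: six functors formalisms, dualities, integrality and linear subspaces of complete intersections}, arXiv:2002.01848.

\bibitem{BR} M.~Brassil and Z.~Reichstein, \emph{The Hermite--Joubert problem over $p$-closed fields}, Proc. Sympos. Pure Math. 94, Amer. Math. Soc., 2017.

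\bibitem{DK} A.~Degtyarev and V.~Kharlamov, \emph{Topological properties of real algebraic varieties: du c\^ot\'e de chez Rokhlin}, Russian Math. Surveys 55 (2000); arXiv:math/0004134.

\bibitem{Deligne} P.~Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES 35 (1968).

\bibitem{SGA} P.~Deligne, \emph{Cohomologie des intersections compl\`etes}, SGA 7 II, Expos\'e XI, Lecture Notes in Math. 340, Springer, 1973.

\bibitem{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem{Kollar} J.~Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. 8 (1995).

\bibitem{Lam} T.~Y. Lam, \emph{Introduction to quadratic forms over fields}, Amer. Math. Soc., 2005.

\bibitem{Levine} M.~Levine, \emph{Aspects of enumerative geometry with quadratic forms}, Doc. Math. 25 (2020). Numbering as cited in \cite{V}.

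\bibitem{LPLS} M.~Levine, S.~Pepin Lehalleur and V.~Srinivas, \emph{Euler characteristics of homogeneous and weighted-homogeneous hypersurfaces}, Adv. Math. 441 (2024).

\bibitem{LR} M.~Levine and A.~Raksit, \emph{Motivic Gauss--Bonnet formulas}, Algebra Number Theory 14 (2020).

\bibitem{Mori} S.~Mori, \emph{On a generalization of complete intersections}, J. Math. Kyoto Univ. 15 (1975).

\bibitem{PP} S.~A. Papadakis and V.~Petrotou, \emph{The characteristic 2 anisotropicity of simplicial spheres}, arXiv preprint, 2020.

\bibitem{Reichstein} Z.~Reichstein, \emph{On a theorem of Hermite and Joubert}, Canad. J. Math. 51 (1999).

\bibitem{SS} G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. 278/279 (1975).

\bibitem{V} A.~M. Viergever, \emph{The quadratic Euler characteristic of a smooth projective same-degree complete intersection}, arXiv preprint, June 2023.

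\end{thebibliography}
\end{document}
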